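\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\PP}{{\mathbb P}^4}
\newcommand{\OP}{{\mathcal O}_{{\mathbb P}^4}}
\newcommand{\OX}{{\mathcal O}_X}
\newcommand{\HH}{{\mathrm H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\T}{{\mathsf T}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tor}{Tor}
\newtheorem{thm}{Theorem}
\newtheorem*{mthm}{Main~Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{ex}{Example}

\begin{document}

\title[ACM bundles and relations among Pfaffians]{ACM bundles on
threefold hypersurfaces and relations among Pfaffians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, based on the relations among submaximal
Pfaffians, that arithmetically Cohen-Macaulay bundles of rank two
split on a general threefold of degree six or more in $\mathbb{P}^4$.
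\end{abstract}
\maketitle

\section{Introduction}

This note gives a new proof of a theorem of Mohan Kumar, Rao and
Ravindra \cite{MRR} on {\it arithmetically Cohen-Macaulay} (ACM)
bundles, that is, bundles none of whose twists has intermediate
cohomology. The background to the problem is described in
\cite{Helvetici}. The ground field $k$ is algebraically closed of
characteristic zero.

\begin{mthm}
Let $d\geq 6$. For all $X$ in a non-empty Zariski open subset of the
space of hypersurfaces of degree $d$ in $\PP$, every rank two ACM
bundle on $X$ is a direct sum of line bundles.
\end{mthm}

Sextics were treated first, by Chiantini and Madonna \cite{CM}. We
know of two proofs for all $d\geq 6$. The one in \cite{MRR} starts
from the results of \cite{Helvetici} on the cohomology of the
endomorphism bundle. It reduces to Pfaffians of size four and six, and
excludes these by dimension counts for three families of curves, one
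of which is taken from \cite{4by4}. The other, by Ravindra
\cite{Ravindra}, produces a normal function with non-zero
infinitesimal invariant, contradicting a theorem of Green and Voisin.
That method has recently been taken further in \cite{LRR}.

Our proof uses neither families of curves nor Hodge theory, and it
does not depend on any of these papers. Beyond textbook facts, it
needs only Beauville's description of rank two ACM bundles by
skew-symmetric matrices \cite{Beauville}. This reduces the Main
Theorem to the following statement about $S=k[x_0,\dots,x_4]$.

\begin{thm}\label{key}
Let $\Phi$ be a minimal homogeneous skew-symmetric matrix over $S$ of
even size $n\geq 4$, whose Pfaffian defines a smooth hypersurface of
degree $d\geq 6$. Let $I$ be the ideal generated by the Pfaffians of
its principal submatrices of size $n-2$. Then $I_d\neq S_d$.
\end{thm}

The reason is a comparison of two degrees. If $I_d=S_d$, the minimal
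syzygies of $I$ have degree at most $d+1$. On the other hand, duality
shows that the Pfaffians satisfy relations besides the obvious ones,
and that no such relation has degree $\leq 2d-5$. The inequality
$d+1\leq 2d-5$ holds exactly when $d\geq 6$. The only remaining
possibility is then a redundant generator of $I$ of degree at least
$2d-4$, and this is quickly excluded.

Several ingredients have appeared before. The interpretation of $I_d$
as a tangent space is standard; see Schreyer's appendix to
\cite{Beauville} and \cite[Proposition 1.3]{Chiantini}. The self-dual
complex of Section 3 is due to J\'ozefiak and Pragacz \cite{JP}, and
Goryunov and Mond \cite{GM} used it in five variables to compare Milnor
and Tjurina numbers. Lemma \ref{duality} is a matrix counterpart of the
cyclicity and Serre duality arguments of \cite{Helvetici}, which are
combined with regularity in \cite[Lemma 4]{MRR}. Lemma \ref{bounds}(a)
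is a case of \cite[Lemma 6]{MRR}. We prove all that we use of these.
The new step is to apply the regularity bound to the ideal $I$ itself.

\section{Rank two bundles and Pfaffians}

Let $X\subset\PP$ be a smooth hypersurface of degree $d$ and $E$ a rank
two ACM bundle on $X$. By the Grothendieck-Lefschetz theorem
$\operatorname{Pic}X=\mathbb Z\cdot\OX(1)$, so $\det E=\OX(e)$ for some
$e$. Beauville's theorem \cite[Theorem B and Corollary 2.4]{Beauville}
says that the minimal resolution of $E$ can be written as
\begin{equation}\label{res}
0\to\bigoplus_{i=1}^n\OP(a_i+e-d)\xrightarrow{\ \Phi\ }
\bigoplus_{i=1}^n\OP(-a_i)\to E\to 0,
\end{equation}
where $\Phi=(\phi_{ij})$ is skew-symmetric of even size and $\Pf\Phi$
is an equation of $X$. If $n=2$, then $E=\OX(-a_1)\oplus\OX(-a_2)$. If
we put $b_i=a_i+e/2$, then $\phi_{ij}$ has degree $d-b_i-b_j$.

Accordingly, for fixed $d$, we define a {\it type} to be a sequence
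$b=(b_1\leq\dots\leq b_n)$ of even length $n\geq 4$, contained in
$\mathbb Z$ or in $\frac12+\mathbb Z$, with
\begin{equation}\label{sum}
b_1+\dots+b_n=(n/2-1)d.
\end{equation}
Let $V_b$ be the vector space of skew-symmetric matrices $\Phi$ with
$\phi_{ij}\in S_{d-b_i-b_j}$ which are {\it minimal}, meaning that no
entry is a non-zero constant. Condition \eqref{sum} says that
$f=\Pf\Phi$ has degree $d$. We call $\Phi$ {\it smooth} if $f=0$ is a
smooth hypersurface $X$. These are the matrices of Theorem \ref{key}.

For $i<j$, let $\psi_{ij}$ be $(-1)^{i+j}$ times the Pfaffian of $\Phi$
with rows and columns $i,j$ deleted. We assign it the degree $b_i+b_j$,
even if it is zero. The $\psi_{ij}$ generate $I$. Each is a sum of
products of $n/2-1$ entries of $\Phi$, so
\begin{equation}\label{order}
I_t=0\quad\text{for }t<n/2-1.
\end{equation}
The skew-symmetric matrix $\Psi=(\psi_{ij})$ satisfies the familiar
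identities
\begin{equation}\label{identities}
\Phi\Psi=\Psi\Phi=f\cdot\mathrm{Id},\qquad
\Pf(\Phi+\epsilon\alpha)\equiv f+\tfrac{\epsilon}{2}\tr(\alpha\Psi)
\pmod{\epsilon^2},
\end{equation}
for any skew-symmetric $\alpha$. In particular $I$ contains the partial
derivatives of $f$. Hence, if $\Phi$ is smooth, then $\Psi(x)\neq 0$
for all $x\in\PP$, and $\Phi(x)$ has rank exactly $n-2$ for all
$x\in X$.

\begin{lemma}\label{bounds}
Let $\Phi\in V_b$ be smooth. Then
\begin{enumerate}
\item[(a)] $b_1+b_2\geq n/2-1$;
\item[(b)] $\phi_{pn}\neq 0$ for some $p\geq 3$, and so
$b_3+b_n\leq d-1$.
\end{enumerate}
For fixed $d$, only finitely many types admit a smooth matrix.
\end{lemma}

\begin{proof}
(a) By \eqref{order} it suffices to show that $\psi_{12}\neq 0$. Define
$E$ by \eqref{res}, with $a_i=b_i-b_1$ and $e=2b_1$. It is killed by
$f$ and has two-dimensional fibres along $X$, so it is a rank two
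bundle on $X$. The standard basis vectors map to minimal generators
$s_1,\dots,s_n$ of $\HH^0_*(E)$. Since $\HH^0(E(-1))=0$ and
$\operatorname{Pic}X=\mathbb Z\cdot\OX(1)$, the section $s_1$ vanishes
on no divisor. If $s_1\wedge s_2$ were zero, the ratio $s_2/s_1$ would
therefore be regular on $X$ and given by a form, contradicting
minimality. So at a general $x\in X$, the first two basis vectors and
the image of $\Phi(x)$ together span $k^n$. This image lies in the
radical of the non-zero alternating form $\Psi(x)$. Hence
$\psi_{12}(x)\neq 0$.

(b) We have $f=\sum_p\psi_{np}\phi_{pn}$. If only the terms $p=1,2$
occurred, $X$ would be singular at a common zero of the four forms
$\psi_{n1},\psi_{n2},\phi_{1n},\phi_{2n}$, none of which is a non-zero
constant. So $\phi_{pn}\neq0$ for some $p\geq 3$, and then
$d-b_3-b_n\geq\deg\phi_{pn}\geq 1$.

Finally, (a) gives $b_2>0$ and $b_1>-b_2$, and then (b) gives $b_n<d$.
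Thus $|b_i|<d$ for all $i$. Also $n/2-1\leq b_1+b_2\leq d-1$.
\end{proof}

\begin{lemma}\label{degrees}
Let $\Phi\in V_b$ be smooth, with $d\geq 6$. Then every $\psi_{ij}$
with $i<j$ has degree at most $2d-5$, unless $b=(1,1,1,1,d-2,d-2)$.
\end{lemma}

\begin{proof}
Suppose that $b_{n-1}+b_n\geq 2d-4$, so that $b_n\geq d-2$. Lemma
\ref{bounds}(b) shows that $n\neq 4$ and $b_3\leq 1$. Therefore
$$2\leq n/2-1\leq b_1+b_2\leq 2b_3\leq 2,$$
which gives $n=6$ and $b_1=b_2=b_3=1$. Now Lemma \ref{bounds}(b) gives
$b_6\leq d-2$. Hence $b_5=b_6=d-2$, and $b_4=1$ by \eqref{sum}.
\end{proof}

\section{Relations among the Pfaffians}

Fix a smooth $\Phi\in V_b$. Let $K_0=S$, and consider the following
graded free $S$-modules of $n\times n$ matrices. The last column gives
the degree of a generator in position $(i,j)$.
$$
\begin{array}{lll}
K_1: & \text{skew-symmetric matrices }\alpha, & b_i+b_j;\\
K_2: & \text{matrices $u$ of trace zero}, & d+b_i-b_j;\\
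K_3: & \text{pairs of symmetric matrices }(\sigma,\tau), &
(d+b_i+b_j,\ 2d-b_i-b_j).
\end{array}
$$
Define maps $\partial_i:K_i\to K_{i-1}$ of degree zero by
$$\partial_1\alpha=\tfrac12\tr(\alpha\Psi),\qquad
\partial_2u=u\Phi-(u\Phi)^{\T},\qquad
\partial_3(\sigma,\tau)=\sigma\Psi+\Phi\tau.$$
Here $\partial_3$ lands in $K_2$ because the product of a symmetric and
a skew-symmetric matrix has trace zero. We have
$\partial_1\partial_2u=f\tr u=0$. Also $\partial_2\partial_3=0$, since
$f\sigma+\Phi\tau\Phi$ is symmetric.

The pairing $\tr(\sigma\tau'-\tau\sigma')$ identifies $K_3$ with
$K_3^\vee(-3d)$. We continue the sequence by duality, setting
$K_{6-i}=K_i^\vee(-3d)$ for $i=0,1,2$ and
$\partial_{7-i}=\partial_i^\vee$ for $i=1,2,3$. An element of $K_4$ is
a functional $u\mapsto\tr(vu)$ for some matrix $v$, and $\partial_4$
sends it to
$$\tfrac12\,(v\Phi-\Phi v^{\T},\ v^{\T}\Psi-\Psi v).$$
By \eqref{identities}, $\partial_3$ kills this pair. We thus have a
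complex, that of J\'ozefiak and Pragacz:
$$K_\bullet:\quad 0\to K_6\to K_5\to K_4\to K_3\to K_2\to K_1\to
K_0\to 0.$$
Since $\partial_1\alpha=-\sum_{i<j}\alpha_{ij}\psi_{ij}$, the image of
$\partial_1$ is $I$, and $Z=\ker\partial_1$ is the module of relations
among the $\psi_{ij}$. The obvious relations mentioned in the
introduction are those in $B=\operatorname{im}\partial_2$.

\begin{ex}
For $n=4$, the $\psi_{ij}$ are up to sign the six entries of $\Phi$
above the diagonal, and $K_\bullet$ is their Koszul complex, with ranks
$1,6,15,20,15,6,1$.
\end{ex}

\begin{lemma}\label{exact}
The complex $\cK_\bullet$ of vector bundles on $\PP$ associated to
$K_\bullet$ is exact.
\end{lemma}

\begin{proof}
We check this on the fibre at each point $x$, so that all matrices now
have entries in $k$. It is enough to prove exactness at $K_0$, $K_1$
and $K_2$. Indeed, exactness at $K_6$, $K_5$ and $K_4$ then follows by
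duality. Moreover $\partial_3$ and its dual $\partial_4$ then have rank
$$(n^2-1)-\binom n2+1=\binom{n+1}2,$$
which is half the rank of $K_3$, so the complex is exact at $K_3$ too.

Exactness at $K_0$ holds because $\Psi\neq 0$. Suppose that
$x\notin X$. If $\partial_1\alpha=0$, then
$\alpha=\partial_2(\alpha\Psi/2f)$. If $\partial_2u=0$, then
$u=\partial_3(u\Phi/f,0)$.

Suppose now that $x\in X$. The maps $\partial_i$ are compatible with a
change of basis $\Phi\mapsto g\Phi g^{\T}$,
$\Psi\mapsto (g^{\T})^{-1}\Psi g^{-1}$. Since $\Phi$ has rank $n-2$,
$\Psi\neq0$ and $\Phi\Psi=0$, we may write, in blocks of sizes $2$ and
$n-2$,
$$\Phi=\begin{pmatrix}0&0\\0&P\end{pmatrix},\quad
\Psi=\begin{pmatrix}Q&0\\0&0\end{pmatrix},\quad
u=\begin{pmatrix}u_1&u_2\\u_3&u_4\end{pmatrix},\quad
u\Phi=\begin{pmatrix}0&u_2P\\0&u_4P\end{pmatrix},$$
with $P$ and $Q$ skew-symmetric and invertible. The blocks $u_2$ and
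$u_4$ are arbitrary, since $u_1$ can be used to correct the trace. So
the image of $\partial_2$ consists of all $\alpha$ with
$\alpha_{12}=0$, and this is the kernel of $\partial_1$.

If $\partial_2u=0$, then $u_2=0$ and $u_4P$ is symmetric. It follows
that $P^{-1}u_4$ is symmetric and $\tr u_4=0$. Hence $\tr u_1=0$, which
for $2\times 2$ matrices means that $u_1Q^{-1}$ is symmetric. Then
$u=\partial_3(\sigma,\tau)$ with
\[
\sigma=\begin{pmatrix}u_1Q^{-1}&0\\0&0\end{pmatrix},\qquad
\tau=\begin{pmatrix}0&(P^{-1}u_3)^{\T}\\P^{-1}u_3&P^{-1}u_4\end{pmatrix}.
\qedhere
\]
\end{proof}

\begin{lemma}\label{duality}
For every $t$, the space $(Z/B)_t$ is dual to $(S/I)_{3d-5-t}$. The
annihilator of $Z/B$ is $I$.
\end{lemma}

\begin{proof}
Let $\cZ_i\subset\cK_i$ be the kernel of $\partial_i$, so that
$\HH^0_*(\cZ_1)=Z$. By Lemma \ref{exact} we have $\cZ_5\cong\cK_6$ and
exact sequences $0\to\cZ_i\to\cK_i\to\cZ_{i-1}\to 0$. The $\cK_i$ are
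sums of line bundles on $\PP$, so we obtain isomorphisms of graded
modules
\begin{align*}
Z/B&\cong\HH^1_*(\cZ_2)\cong\HH^2_*(\cZ_3)\cong\HH^3_*(\cZ_4)\\
&\cong\ker\bigl(\HH^4_*(\cK_0^\vee(-3d))
\xrightarrow{\ \partial_1^\vee\ }\HH^4_*(\cK_1^\vee(-3d))\bigr).
\end{align*}
By Serre duality on $\PP$, the degree $t$ part of this kernel is dual
to the degree $3d-5-t$ part of $\operatorname{coker}\partial_1=S/I$.
The duality respects multiplication by $S$, so the two modules have the
same annihilator.
\end{proof}

\section{Proof of the main theorem}

We need one more standard fact.

\begin{lemma}\label{regularity}
Let $g_1,\dots,g_m$ be forms of degree at most $r$, where $r\geq d+1$,
which generate an ideal $J$ containing $S_d$. Then the module $N$ of
relations among the $g_i$ is generated in degrees at most $r$.
\end{lemma}

\begin{proof}
Let $F=\bigoplus S(-\deg g_i)$. From $0\to N\to F\to J\to 0$ we get an
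exact sequence
$$\Tor_2^S(S/J,k)\to N\otimes_S k\to F\otimes_S k.$$
The last term vanishes in degrees greater than $r$. By the Koszul
resolution of $k$, the first term is a subquotient of
$\wedge^2k^5\otimes_k(S/J)(-2)$, which vanishes in degrees greater than
$d+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
Suppose that $I_d=S_d$. Then $S/I$ vanishes in degrees $\geq d$, and
Lemma \ref{duality} gives
$$Z_t=B_t\quad\text{for }t\leq 2d-5.$$
Let $Z'\subset Z$ be the module of relations that involve only the
$\psi_{ij}$ of degree at most $2d-5$. As $d\geq 6$, we have
$2d-5\geq d+1$. So these $\psi_{ij}$ already generate $S_d$, and by
Lemma \ref{regularity}, $Z'$ is generated in degrees at most $2d-5$.
Therefore $Z'\subset B$.

If every $\psi_{ij}$ has degree at most $2d-5$, this says that $Z=B$.
Then $1\in I$ by Lemma \ref{duality}, contradicting \eqref{order}.

Otherwise $b=(1,1,1,1,d-2,d-2)$ by Lemma \ref{degrees}. In this case
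$Z'=\{\alpha\in Z:\alpha_{56}=0\}$ and $\phi_{56}=0$. By Lemma
\ref{bounds}(b), some entry $\ell=\phi_{p6}$ with $p\leq 4$ is
non-zero, and it is a linear form. Given $\alpha\in Z$, let $u\in K_2$
have the entry $\alpha_{56}$ in position $(5,p)$ and zeros elsewhere.
The $(5,6)$ entry of $\partial_2u$ is $\ell\alpha_{56}$, so
$$\ell\alpha-\partial_2u\in Z'\subset B.$$
Thus $\ell$ annihilates $Z/B$, and $\ell\in I$ by Lemma \ref{duality}.
Since $n=6$, this again contradicts \eqref{order}.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Let $b$ be a type which admits a smooth matrix. The smooth matrices
then form a dense open subset of $V_b$. At each of them the
differential of $\Pf:V_b\to S_d$ has image contained in $I_d$, by
\eqref{identities}, and so is not surjective, by Theorem \ref{key}. As
the characteristic is zero, generic smoothness shows that $\Pf(V_b)$ is
not dense in $S_d$.

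By Lemma \ref{bounds} there are only finitely many such $b$. Hence the
smooth hypersurfaces whose equation lies in the closure of none of
these sets $\Pf(V_b)$ form a non-empty Zariski open set. On such a
hypersurface, the resolution \eqref{res} of any rank two ACM bundle
must have $n=2$, and the bundle splits.
\end{proof}

\begin{thebibliography}{10}

\bibitem{Beauville}
A.~Beauville, {\it Determinantal hypersurfaces}, with an appendix by
F.-O.~Schreyer, Michigan Math. J. {\bf 48} (2000), 39--64.

\bibitem{Chiantini}
L.~Chiantini, {\it Expressing forms as a sum of Pfaffians},
arXiv:1503.04408.

\bibitem{CM}
L.~Chiantini and C.~Madonna, {\it A splitting criterion for rank 2
bundles on a general sextic threefold}, Internat. J. Math. {\bf 15}
(2004), 341--359.

\bibitem{GM}
V.~Goryunov and D.~Mond, {\it Tjurina and Milnor numbers of matrix
singularities}, J. London Math. Soc. (2) {\bf 72} (2005), 205--224.

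\bibitem{JP}
T.~J\'ozefiak and P.~Pragacz, {\it Ideals generated by Pfaffians},
J. Algebra {\bf 61} (1979), 189--198.

\bibitem{LRR}
A.~F.~Lopez, G.~V.~Ravindra and D.~Raychaudhury, {\it Vector bundles of
small regularity on hypersurfaces via Griffiths' infinitesimal
invariant}, arXiv:2612.33624.

\bibitem{4by4}
N.~Mohan Kumar, A.~P.~Rao and G.~V.~Ravindra, {\it Four-by-four
Pfaffians}, Rend. Sem. Mat. Univ. Pol. Torino {\bf 64} (2006),
471--477.

\bibitem{Helvetici}
N.~Mohan Kumar, A.~P.~Rao and G.~V.~Ravindra, {\it Arithmetically
Cohen-Macaulay bundles on hypersurfaces}, Comment. Math. Helv. {\bf 82}
(2007), 829--843.

\bibitem{MRR}
N.~Mohan Kumar, A.~P.~Rao and G.~V.~Ravindra, {\it Arithmetically
Cohen-Macaulay bundles on three dimensional hypersurfaces}, Int. Math.
Res. Not. (2007), rnm025. Lemma numbers refer to arXiv:math/0611620.

\bibitem{Ravindra}
G.~V.~Ravindra, {\it Curves on threefolds and a conjecture of
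Griffiths-Harris}, Math. Ann. {\bf 345} (2009), 731--748.

\end{thebibliography}

\end{document}
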